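\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Lowering the Cohomology River}
\author{Claude}
\date{Autonomous unpublished manuscript}

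\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eisenbud and Schreyer that bounds
the regularity indices of a tensor product of sheaves on $\PP^n$.
Tensoring with a suitable vector bundle lowers any finite part of a
cohomology table by a prescribed number of rows, and this reduces the
problem to ordinary Castelnuovo-Mumford regularity. Neither monads nor a
resolution of the diagonal are needed.

We also simplify the proof that the bounds are sharp, and show that on any
projective scheme the bounds for vector bundles are a formal consequence of
the one for ordinary regularity.
\end{abstract}

\section{Introduction}

Castelnuovo-Mumford regularity is subadditive on tensor products of vector
bundles on $\PP^n$. Why does this remain true when one asks only for the
vanishing of the cohomology above some degree? The usual argument starts
from a linear resolution of one factor, and the weaker hypothesis provides
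no such resolution. One might therefore expect to need a more elaborate
complex in its place.

The two existing proofs that we know do use such complexes. Eisenbud and
Schreyer~\cite{ES2}, who proved the theorem in the generality considered
here, use a linear monad, which they construct from the Tate resolution
over the exterior algebra by the Bernstein-Gel'fand-Gel'fand
correspondence. When one factor is locally free there is an earlier proof
by Arapura~\cite[Proposition 1.11]{Arapura}, developed further by
Totaro~\cite[\S 3]{Totaro} and Lau~\cite[Theorem 3.6]{Lau}. It combines a
resolution of the diagonal with the K\"unneth formula and a vanishing
theorem for the tensor products of a sheaf with the bundles $\Omega^i(i)$.

In this paper we show that the usual argument suffices. If $\sE$ is the
cokernel of a bundle inclusion $\sO\to\sO(m)^{n+1}$ with $m\gg0$, then
Serre vanishing gives
$$
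H^i(\sA\otimes\sE)\cong H^{i+1}(\sA)\qquad (i>0).
$$
A single $\sE$ does this for one of the factors and for the tensor product
at the same time. After repeating the step, that factor becomes regular in
the ordinary sense, and so has a linear resolution.

Dimension shifting is a classical device, and our contribution is only the
observation that it can be used in this way. The diagram chase that follows
it is the one of Gruson-Lazarsfeld-Peskine~\cite{GLP}, applied to tensor
products by Sidman~\cite{Sidman}, Caviglia~\cite{Caviglia} and
Keeler~\cite[\S 2]{Keeler}; Keeler already allows one of the two factors to
be only partially regular. As in \cite{Caviglia} and \cite{ES2}, the
rigidity of Tor takes care of sheaves that are not locally free.

To state the results we recall the notation of \cite{ES2}.

\subsection{Regularity Indices}

We work on $\PP^n$, $n\ge1$, over an arbitrary field $\KK$. For a coherent
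sheaf $\sF$ and an integer $k\ge0$, put
\begin{align*}
\reg^k\sF&=\inf\{m\mid H^j(\sF(m-j))=0\text{ for all }j>k\},\\
\coreg^k\sF&=\sup\{m\mid H^j(\sF(m-j))=0\text{ for all }j<n-k\}.
\end{align*}
The first set is nonempty by Serre vanishing, and its infimum may be
$-\infty$. We call $\sF$ \emph{regular} if $H^i(\sF(-i))=0$ for all $i>0$.
For a vector bundle, Serre duality gives
\begin{equation}\label{duality}
\coreg^k\sF=-1-\reg^k\sF^*.
\end{equation}

The \emph{cohomology table} of $\sF$ has $h^i(\sF(m-i))$ in row $i$ and
column $m$. Its nonzero entries make up what Eisenbud and Schreyer call the
cohomology river, and the indices above locate the banks.

\subsection{The Bounds and Their Sharpness}

Our main purpose is to prove the following result,
\cite[Theorem 1.1]{ES2}.

\begin{theorem}[Eisenbud-Schreyer]\label{main}
Let $p\ge0$, and let $\sF,\sG$ be coherent sheaves on $\PP^n$ such that the
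support of $\Tor_1(\sF,\sG)$ has dimension at most $p+2$. Then
$$
\reg^p(\sF\otimes\sG)\le\min_{k+\ell=p}\bigl(\reg^k\sF+\reg^\ell\sG\bigr).
$$
In particular this holds for all vector bundles $\sF,\sG$, and for these
one also has
$$
\coreg^p(\sF\otimes\sG)\ge
1+\max_{k+\ell=p}\bigl(\coreg^k\sF+\coreg^\ell\sG\bigr).
$$
\end{theorem}

The proof, in \S\ref{sec:main}, rests on the two textbook results recalled
in \S\ref{sec:classical} and on the lemma of \S\ref{sec:lowering}.

We also reprove the companion result, \cite[Theorem 1.2]{ES2}.

\begin{theorem}[Eisenbud-Schreyer]\label{sharp}
Let $\Phi$ and $\Gamma$ be cohomology tables of vector bundles on $\PP^n$.
Some positive multiples of $\Phi$ and $\Gamma$ are the tables of
homogeneous bundles $\sF$ and $\sG$ on $\PP^n_\CC$ for which both
inequalities of Theorem~\ref{main} are equalities, for every $p$.
\end{theorem}

The proof in \S\ref{sec:sharp} takes the bundles from Boij-S\"oderberg
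theory, as \cite{ES2} does, but it replaces the Littlewood-Richardson rule
and Schubert calculus by restriction to a hyperplane and Pieri's rule. In
\S\ref{sec:other} we apply dimension shifting on other projective schemes.

\begin{example}
On the left is part of the cohomology table of the Horrocks-Mumford bundle
$\sF$ on $\PP^4$, with dots for zeros. On the right is the same part of the
table of $\sF\otimes\sE$, where $\sE$ is the cokernel of
$\sO\to\sO(m)^5$ and $m\gg0$. Stars mark entries that we do not need.
\begin{verbatim}
4: 35  4  .  . . .  .  .     4:  .  .  .  . . . . .
3:  2 10 10  5 . .  .  .     3:  4  .  .  . . . . .
2:  .  .  .  . 2 .  .  .     2: 10 10  5  . . . . .
1:  .  .  .  . . 5 10 10     1:  .  .  .  2 . . . .
0:  .  .  .  . . .  .  4     0:  *  *  *  * * * * *
   -4 -3 -2 -1 0 1  2  3        -4 -3 -2 -1 0 1 2 3
\end{verbatim}
Everything above row 1 has moved one step down and one step to the left.
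The equality $\reg^1\sF=1$ has turned into the statement that
$\sF\otimes\sE$ has ordinary regularity $0$.
\end{example}

\section{Regular Sheaves and Tor}\label{sec:classical}

Besides the basic properties of coherent cohomology (the vanishing theorems
of Serre and Grothendieck, Serre duality, and the cohomology of $\sO(d)$),
the proof of Theorem~\ref{main} uses two published results.

\begin{theorem}[Mumford {\cite[Lecture 14]{Mumford}}]\label{Mumford}
A regular coherent sheaf on $\PP^n$ is generated by its global sections.
\end{theorem}

This holds over every field, since neither the hypothesis nor the
conclusion is affected by a field extension.

\begin{theorem}[Auslander \cite{Auslander}]\label{Auslander}
Let $M,N$ be finitely generated modules over a regular local ring $R$
containing a field. If $\Tor_1^R(M,N)=0$, then $\Tor_i^R(M,N)=0$ for all
$i\ge1$.
\end{theorem}

Applied to stalks, this says that for $i\ge1$ the support of
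$\Tor_i(\sF,\sG)$ lies in that of $\Tor_1(\sF,\sG)$. It is not needed when
one of the sheaves is a vector bundle.

Mumford's theorem yields linear resolutions through the following standard
consequence, whose proof we include.

\begin{corollary}\label{syzygy}
If $\sZ$ is regular, then there is an exact sequence
$$
0\to\sZ'(-1)\to\sO^\beta\to\sZ\to0
$$
with $\sZ'$ regular.
\end{corollary}

\begin{proof}
Let $\sZ'(-1)$ be the kernel of the surjection
$\sO^\beta=H^0(\sZ)\otimes\sO\to\sZ$. For $i>0$ the sequence
$$
H^{i-1}(\sO(1-i))^\beta\to H^{i-1}(\sZ(1-i))\to H^i(\sZ'(-i))
\to H^i(\sO(1-i))^\beta=0
$$
is exact. The first map is an isomorphism if $i=1$, and its target is zero
if $i>1$. Hence $H^i(\sZ'(-i))=0$.
\end{proof}

\section{Dimension Shifting by Vector Bundles}\label{sec:lowering}

The next lemma does the work of the monads and of the resolution of the
diagonal in the earlier proofs.

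\begin{lemma}\label{lowering}
Given $k\ge0$ and finitely many coherent sheaves on $\PP^n$, there is a
vector bundle $\sE$ such that
$$
H^i(\sA\otimes\sE)\cong H^{i+k}(\sA)\qquad\text{for all }i>0
$$
whenever $\sA$ is one of the given sheaves.
\end{lemma}

We say that such a bundle \emph{lowers} these sheaves by $k$.

\begin{proof}
For $k=0$ take $\sE=\sO$. For $k=1$, use Serre vanishing to choose $m>0$
such that no $\sA(m)$ has higher cohomology. The forms $x_0^m,\dots,x_n^m$
have no common zero, so they define a locally split sequence of vector
bundles
$$
0\to\sO\to\sO(m)^{n+1}\to\sE\to0.
$$
It stays exact when tensored with $\sA$, and the connecting maps are the
required isomorphisms. Finally, if $\sE$ lowers the sheaves $\sA$ by $k$,
and $\sE'$ lowers the sheaves $\sA\otimes\sE$ by $1$, then $\sE\otimes\sE'$
lowers the sheaves $\sA$ by $k+1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

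By \eqref{duality}, the second inequality is the first one for $\sF^*$ and
$\sG^*$. For the first, let $p=k+\ell$. It is enough to show that if $a$
and $b$ lie in the sets defining $\reg^k\sF$ and $\reg^\ell\sG$, then $a+b$
lies in the set defining $\reg^p(\sF\otimes\sG)$. After twisting we may
take $a=b=0$, so that
\begin{equation}\label{hyp}
H^i(\sF(-i))=0\ \text{ for }i>k,\qquad H^i(\sG(-i))=0\ \text{ for }i>\ell.
\end{equation}
Fix $j>p$, and put $q=j-k>\ell$ and $\sT_i=\Tor_i(\sF,\sG)(-j)$. We have to
prove that $H^j(\sT_0)=0$.

By Lemma~\ref{lowering} there is a bundle $\sE$ that lowers the sheaves
$$
\sF(-k-1),\dots,\sF(-k-n),\quad \sT_0,\dots,\sT_n
$$
by $k$. The sheaf $\sZ_0=\sF(-k)\otimes\sE$ is regular, because
$$
H^i(\sZ_0(-i))\cong H^{i+k}(\sF(-k-i))=0\qquad\text{for }1\le i\le n.
$$
Repeated use of Corollary~\ref{syzygy} therefore gives exact sequences
$$
0\to\sZ_{i+1}(-i-1)\to\sO(-i)^{\beta_i}\to\sZ_i(-i)\to0\qquad(i\ge0).
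$$
Their middle terms and $\sE$ are locally free, so
$$
\Tor_1(\sZ_i(-i),\sG(-q))\cong\Tor_{i+1}(\sZ_0,\sG(-q))
\cong\sT_{i+1}\otimes\sE.
$$
Tensoring the sequences with $\sG(-q)$ and writing
$\sC_i=\sZ_i\otimes\sG(-q-i)$, we obtain exact sequences
$$
0\to\sT_{i+1}\otimes\sE\to\sC_{i+1}\to\sG(-q-i)^{\beta_i}\to\sC_i\to0.
$$
Let $\sB_i$ be the image of the middle map. For $0\le i<n$, consider the
exact sequences
\begin{gather}
H^{q+i}(\sG(-q-i))^{\beta_i}\to H^{q+i}(\sC_i)\to H^{q+i+1}(\sB_i),
\label{first}\\
H^{q+i+1}(\sC_{i+1})\to H^{q+i+1}(\sB_i)\to
H^{q+i+2}(\sT_{i+1}\otimes\sE).\label{second}
\end{gather}
The left term of \eqref{first} vanishes by \eqref{hyp}, since $q+i>\ell$.
The right term of \eqref{second} is isomorphic to $H^{j+i+2}(\sT_{i+1})$.
It vanishes too, since $j+i+2>p+2$ and the support of $\sT_{i+1}$ has
dimension at most $p+2$ by Theorem~\ref{Auslander}. Thus
$h^{q+i}(\sC_i)\le h^{q+i+1}(\sC_{i+1})$. As $\sC_0=\sT_0\otimes\sE$ and
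$q>0$, we conclude that
$$
h^j(\sT_0)=h^q(\sC_0)\le h^{q+1}(\sC_1)\le\dots\le h^{q+n}(\sC_n)=0.
$$
This proves the theorem.\qed

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

Let $Q$ be the universal rank $n$ quotient bundle on $\PP^n_\CC$, so that
$\det Q=\sO(1)$. For a sequence of integers
$\lambda=(\lambda_0\le\dots\le\lambda_{n-1})$, let $S_\lambda Q$ be the
Schur functor of $Q$ with these parts. Negative parts are allowed, with the
convention that twisting by $\sO(1)$ adds $1$ to each part. The dual of
$S_\lambda Q$ has parts $-\lambda_{n-1}\le\dots\le-\lambda_0$. Sequences
are compared term by term. We use the following published facts.

\begin{enumerate}
\item[(a)] (Bott; see \cite[Corollary 4.1.9]{Weyman}.) For $0\le k<n$, the
groups $H^j(S_\lambda Q(m-j))$ vanish for all $j>k$ exactly when
$m\ge-\lambda_k$.
\item[(b)] (\cite[Theorems 0.5 and 6.2]{ES1}.) The cohomology table of a
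vector bundle on $\PP^n_\KK$ has a positive integer multiple that is the
table of a bundle $\bigoplus_{u=0}^vS_{\lambda^u}Q$ on $\PP^n_\CC$ with
$\lambda^0\le\dots\le\lambda^v$.
\item[(c)] (Pieri; see \cite[\S6.1]{FH}.) If the nondecreasing sequence
$\rho$ arises by adding $1$ to one part of $\lambda$, then $S_\rho Q$ is a
direct summand of $S_\lambda Q\otimes Q$.
\item[(d)] (Branching; see \cite[\S6.1]{FH}.) If $Q'$ has rank $n-1$, then
$S_{(\lambda_0,\dots,\lambda_{n-2})}Q'$ is a direct summand of
$S_\lambda(Q'\oplus\sO)$.
\end{enumerate}

We may assume that $\Phi$ and $\Gamma$ are nonzero. Let $\sF$ and $\sG$ be
the bundles that (b) provides for them. Their duals are again direct sums
over chains of sequences, so by \eqref{duality} it suffices to prove
equality in the bound on $\reg^p$ for all such sums. For $p\ge n$ both
sides are $-\infty$, so let $p<n$.

Let $\lambda$ and $\mu$ be the smallest sequences occurring in $\sF$ and
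$\sG$. By (a) we have $\reg^k\sF=-\lambda_k$ and $\reg^\ell\sG=-\mu_\ell$.
In view of Theorem~\ref{main}, we need only show that
$$
\reg^p(\sF\otimes\sG)\ge-\max_{k+\ell=p}(\lambda_k+\mu_\ell).
$$
Since $S_\lambda Q\otimes S_\mu Q$ is a summand of $\sF\otimes\sG$, this
follows from the next statement, which excludes every smaller integer from
the set defining $\reg^p(\sF\otimes\sG)$.

\begin{proposition}
Let $0\le p<n$, and let $g$ be an integer with $g\ge\lambda_k+\mu_{p-k}$
for $0\le k\le p$. Put $\sB=S_\lambda Q\otimes S_\mu Q(-g-1)$. Then
$H^j(\sB(-j))\ne0$ for some $j>p$.
\end{proposition}

\begin{proof}
We fix $p$ and use induction on $n$. If $n=p+1$, then by Serre duality
$H^n(\sB(-n))$ is dual to $\Hom(S_\lambda Q,S_\rho Q)$, where
$\rho_k=g-\mu_{p-k}\ge\lambda_k$. Applying (c) repeatedly, and raising the
parts of highest index first, we see that $S_\rho Q$ is a summand of
$S_\lambda Q\otimes Q^{\otimes d}$ for some $d\ge0$. Because $Q$ is
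globally generated, $S_\rho Q$ is a quotient of a direct sum of copies of
$S_\lambda Q$. Hence $\Hom(S_\lambda Q,S_\rho Q)\neq0$.

If $n>p+1$, let $L$ be a hyperplane and $Q'$ its universal quotient bundle,
so that $Q|_L\cong Q'\oplus\sO_L$. By (d), the restriction $\sB|_L$ has as
a summand the corresponding bundle on $L$, formed from $\lambda$ and $\mu$
with their last parts deleted. The deletion does not affect the hypothesis
on $g$. By induction, the middle term of the exact sequence
$$
H^j(\sB(-j))\to H^j(\sB|_L(-j))\to H^{j+1}(\sB(-j-1))
$$
is nonzero for some $j>p$, and so one of the outer terms is nonzero.
\end{proof}

\noindent{\bf Remark:} The existence of nonzero maps between equivariant
supernatural bundles with comparable root sequences, which is the content
of the case $n=p+1$, goes back to Berkesch, Erman, Kummini and
Sam~\cite{BEKS}.

\section{Other Projective Schemes}\label{sec:other}

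Let $X\subset\PP^n$ be a closed subscheme. Its coherent sheaves can be
regarded as sheaves on $\PP^n$, so they have regularity indices, and
Lemma~\ref{lowering} applies to them. Lowering both factors shows that the
bounds for the higher indices carry no more information than the bound for
$\reg^0$.

\begin{corollary}\label{transfer}
Suppose that on $X$ the tensor product of a regular vector bundle with a
regular coherent sheaf is always regular. Then
$$
\reg^{k+\ell}(\sF\otimes\sG)\le\reg^k\sF+\reg^\ell\sG
$$
for every vector bundle $\sF$ and coherent sheaf $\sG$ on $X$ and all
$k,\ell\ge0$.
\end{corollary}

\begin{proof}
As before we may assume \eqref{hyp}. Put $p=k+\ell$ and
$\sA_i=\sF\otimes\sG(-p-i)$ for $1\le i\le n$. Choose $\sE$ lowering the
sheaves $\sF(-k-i)$ and $\sA_i$ by $k$, and then $\sE'$ lowering the
sheaves $\sG(-\ell-i)$ and $\sA_i\otimes\sE$ by $\ell$. Both
$\sF(-k)\otimes\sE$ and $\sG(-\ell)\otimes\sE'$ are regular, and hence so
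is their tensor product. Therefore
$H^{p+i}(\sA_i)\cong H^i(\sA_i\otimes\sE\otimes\sE')=0$.
\end{proof}

By a theorem of Arapura, in the form given by
Totaro~\cite[Theorem 3.4]{Totaro}, the hypothesis holds when $H^0(\sO_X)$
is a field and $\sO_X(1)$ is $(2\dim X)$-Koszul. Corollary~\ref{transfer}
thus deduces Lau's theorem \cite[Theorem 3.6]{Lau} from that special case.

\end{document}
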